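\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\HH}{\mathcal H}
\newcommand{\HE}{\mathcal E}
\newcommand{\HB}{\mathcal B}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Mult}{Mult}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Factorization via a Schur complement]
{A Schur complement proof of the factorization theorem for complete
Nevanlinna-Pick factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleman, Hartz, McCarthy and Richter showed that if a reproducing kernel has a
normalized complete Nevanlinna-Pick factor, then the unit ball of its space
consists of the quotients $\Phi/(1-\psi)$, where $(\psi,\Phi)$ is a
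contractive column multiplier and $\psi$ vanishes at the base point. For unit
vectors the column is unique and explicit. We give a short proof of the whole
statement. One row operation and a Schur complement turn contractivity of the
column into positivity of a single scalar kernel, from which existence, the
converse and uniqueness are read off. No regularization, weak limit or lifting
theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a set with a distinguished point $z_0$, and $\HE$ is a
separable Hilbert space. Inner products are linear in the first variable, and
$x^*=\langle\,\cdot\,,x\rangle$ for $x\in\HE$. For
$\kappa:\Omega\times\Omega\to\HB(\HE)$, the notation $\kappa\gg0$ means that
\[
\sum_{z,w}\langle\kappa(z,w)x_w,x_z\rangle\ge0
\]
for every finitely supported family $(x_w)_{w\in\Omega}$ in $\HE$. The Hilbert
space with reproducing kernel $\kappa$ is denoted by $\HH_\kappa$. For a scalar
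kernel $k$ we put $k_w(z)=k(z,w)$ and write $\HH_k(\HE)$ for the space with
kernel $kI_\HE$. In this space $\langle F,k_zx\rangle=\langle F(z),x\rangle$,
and the finite sums $\sum_zk_zx_z$ are dense.

An operator-valued function $\Theta$ on $\Omega$ is a multiplier of norm at
most $1$ from $\HH_\kappa$ to $\HH_{\kappa'}$ exactly when
\begin{equation}\label{multiplier}
\kappa'(z,w)-\Theta(z)\kappa(z,w)\Theta(w)^*\gg0.
\end{equation}
Indeed, both conditions say that
$\kappa'(\cdot,w)x\mapsto\kappa(\cdot,w)\Theta(w)^*x$ extends to a linear
contraction, whose adjoint is then multiplication by $\Theta$. Apart from this,
the only result about kernels that we take for granted is the Schur product
theorem: a pointwise product of positive definite scalar kernels is positive
definite.

A \emph{normalized complete Nevanlinna-Pick (CNP) kernel} is a kernel
\begin{equation}\label{cnp}
s_w(z)=\frac1{1-\sum_{n\ge1}u_n(z)\overline{u_n(w)}},
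\end{equation}
where the functions $u_n:\Omega\to\CC$ vanish at $z_0$ and
$\sum_n|u_n(z)|^2<1$ for all $z$. In particular, $s_{z_0}=1$. The connection
with interpolation, for which see \cite{AM}, plays no part below. Our subject
is the following result of Aleman, Hartz, McCarthy and Richter
\cite[Theorem 1.1]{AHMR}.

\begin{theorem}\label{main}
Suppose that $k=sg$, where $s$ is a normalized CNP kernel and $g\gg0$.

\noindent{\rm(i)} The following conditions on a function $F:\Omega\to\HE$ are
equivalent.
\begin{enumerate}
\item[(a)] $F$ lies in the closed unit ball of $\HH_k(\HE)$.
\item[(b)] $F=\Phi/(1-\psi)$ on $\Omega$, where $\psi\in\Mult(\HH_s)$,
$\psi(z_0)=0$, $\Phi\in\Mult(\HH_s,\HH_k(\HE))$ and
\begin{equation}\label{column}
\|\psi h\|_{\HH_s}^2+\|\Phi h\|_{\HH_k(\HE)}^2\le\|h\|_{\HH_s}^2,
\qquad h\in\HH_s.
\end{equation}
\end{enumerate}
{\rm(ii)} Each $s_z$ is a multiplier of $\HH_k(\HE)$. If $F$ is a unit vector
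in $\HH_k(\HE)$, then its Sarason function $V_F(z)=2\langle F,s_zF\rangle-1$
has nonnegative real part, and exactly one pair satisfies {\rm(b)}, namely
\begin{equation}\label{formula}
\psi=\frac{V_F-1}{V_F+1},\qquad\Phi=\frac{2F}{V_F+1}.
\end{equation}
\end{theorem}

A pair of multipliers satisfying \eqref{column} will be called a
\emph{contractive column}. The denominator in (b) has no zeros: if $\psi$ is a
contractive multiplier of $\HH_s$ with $\psi(z_0)=0$, then
$M_\psi^*(s_z-1)=\overline{\psi(z)}s_z$ and $\|s_z-1\|^2=\|s_z\|^2-1$, so
$|\psi(z)|<1$.

For the Hardy space $H^2$, the construction \eqref{formula} goes back to
Sarason \cite{Sarason}. Representations $\Phi/(1-\psi)$ were obtained for the
Drury-Arveson space by Alpay, Bolotnikov and Kaptano\u{g}lu \cite{ABK}, and
for $k=s$, $\HE=\CC$ in \cite{Smirnov} by means of Leech's theorem. That method
extends to give (a) $\Rightarrow$ (b) in general \cite[Section 3.1]{AHMR}, but
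it leaves the converse and part (ii) to be proved separately. Jury and Martin
\cite{JM1,JM2} derived related factorizations from the Beurling theorem for the
Fock space; see also \cite{Free}. Their factors are in general different from
\eqref{formula}.

The only proof of the full theorem known to us is the original one. It begins
with a positivity property of the Sarason function \cite[Lemma 3.2]{AHMR},
which extends an inequality of Greene, Richter and Sundberg \cite{GRS}. Most of
the work comes afterwards, because $V_F$ need not be a multiplier. Inequality
\eqref{column} is proved for a dense class of functions $F$ by a dense range
argument, and is then extended by weak limits
\cite[Lemma 3.4, Proposition 3.5]{AHMR}. Functions of norm less than $1$ are
treated by enlarging $\HE$. The converse and uniqueness need a second
approximation, by $\Phi/(1-r\psi)$, and a second weak limit
\cite[Lemma 3.6]{AHMR}.

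We keep the positivity computation, which is carried out in a few lines in
\eqref{identity} below, and replace all the later steps by one multiplication
of $2\times2$ matrices. It shows that $(1-1/W,\,F/W)$ is a contractive column
if and only if the functions $s_wF$ belong to $\HH_k(\HE)$ and the kernel
\begin{equation}\label{L}
L(z,w)=s_w(z)\bigl(W(z)+\overline{W(w)}-1\bigr)
-\langle s_wF,s_zF\rangle_{\HH_k(\HE)}
\end{equation}
is positive definite. Being an equivalence, this serves for both directions of
the theorem and for uniqueness. The tools, a congruence and a Schur complement
of block kernels, are classical in interpolation theory, notably in Potapov's
method of matrix inequalities (see \cite{KKY}). The contribution of this note
is to observe that they make the approximations unnecessary.

Section 2 proves two standard lemmas, and Section 3 proves the theorem. In
Section 4, which is not needed for the proof, the same criterion is applied to
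functions whose norm is not $1$.

\section{Preliminaries}

\subsection{Kernels with a CNP factor}
The hypothesis on $k$ enters only through the next lemma; compare
\cite[Lemma 2.2]{AHMR}. We identify $\HH_k(\ell^2(\HE))$ with the space of
square summable sequences in $\HH_k(\HE)$.

\begin{lemma}\label{row}
Let $s$ be as in \eqref{cnp} and let $k=sg$ with $g\gg0$. Then
\[
T:\HH_k(\ell^2(\HE))\to\HH_k(\HE),\qquad (F_n)_n\mapsto\sum_nu_nF_n,
\]
is a contraction, and each $s_w$ is a multiplier of $\HH_k(\HE)$.
\end{lemma}

\begin{proof}
For the row $\Theta=(u_1I_\HE,u_2I_\HE,\dots)$, the kernel in
\eqref{multiplier} is $(k/s)I_\HE=gI_\HE\gg0$, so $\|T\|\le1$. Multiplication
by $1-1/s_w$ is the map $F\mapsto T\bigl((\overline{u_n(w)}F)_n\bigr)$. Its
norm is at most $(\sum_n|u_n(w)|^2)^{1/2}<1$, so
$s_w=\sum_{j\ge0}(1-1/s_w)^j$ is a multiplier.
\end{proof}

\subsection{Schur complements}
The usual positivity test for block matrices takes the following form for
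kernels.

\begin{lemma}\label{schur}
Let $k\gg0$ be a scalar kernel, let $q:\Omega\times\Omega\to\CC$, and let
$f_w:\Omega\to\HE$, $w\in\Omega$, be arbitrary functions. Then
\[
\begin{pmatrix}q(z,w)&f_z(w)^*\\ f_w(z)&k_w(z)I_\HE\end{pmatrix}\gg0
\]
if and only if every $f_w$ belongs to $\HH_k(\HE)$ and
$q(z,w)-\langle f_w,f_z\rangle\gg0$.
\end{lemma}

\begin{proof}
Given finitely supported families $(a_w)$ in $\CC$ and $(x_w)$ in $\HE$, put
$c=\sum_{z,w}q(z,w)a_w\overline{a_z}$, $f=\sum_wa_wf_w$ and $G=\sum_wk_wx_w$.
The quadratic form of the block kernel is
\begin{equation}\label{form}
c+2\Re\sum_z\langle f(z),x_z\rangle+\|G\|^2.
\end{equation}
If it is nonnegative, then letting $(a_w)$ range over the families supported at
one point $w$ gives
$|\sum_z\langle f_w(z),x_z\rangle|^2\le q(w,w)\|G\|^2$. By the Riesz
representation theorem, $f_w\in\HH_k(\HE)$.

In both directions we may therefore assume that all $f_w$ lie in $\HH_k(\HE)$.
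Then \eqref{form} equals $c-\|f\|^2+\|f+G\|^2$. Since the sums $G$ are dense,
this is nonnegative for all $(x_w)$ if and only if $c-\|f\|^2\ge0$. Finally,
$c-\|f\|^2$ is the quadratic form of $q(z,w)-\langle f_w,f_z\rangle$.
\end{proof}

\section{Proof of the main result}

\subsection{Motivation}
Put $W=1/(1-\psi)$. Formally replacing $h$ by $Wh$ turns \eqref{column} into
\[
\|hF\|^2\le\|Wh\|^2-\|(W-1)h\|^2=2\Re\langle Wh,h\rangle-\|h\|^2,
\]
and for $h=\sum_wa_ws_w$ this says that $L\gg0$. The substitution is not
legitimate, since $Wh$ need not belong to $\HH_s$. Already for a unit vector
$F\in H^2$, the real part of $2W-1$ is the Poisson integral of $|F|^2$, so
$W\in H^2$ only if $F\in H^4$. We therefore clear denominators in the kernel
\eqref{multiplier} instead. There one may multiply by any pointwise invertible
matrix function, whether or not it is a multiplier.

\subsection{A criterion for contractive columns}
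In this subsection no relation between the two kernels is assumed.

\begin{prop}\label{criterion}
Let $s,k\gg0$ be scalar kernels, and let $F:\Omega\to\HE$ and
$W:\Omega\to\CC\setminus\{0\}$ be arbitrary functions. Then $(1-1/W,\,F/W)$ is
a contractive column if and only if $s_wF\in\HH_k(\HE)$ for all $w\in\Omega$
and the kernel $L$ in \eqref{L} is positive definite.
\end{prop}

\begin{proof}
Set
\[
\Theta=\begin{pmatrix}1-1/W\\F/W\end{pmatrix},\qquad
A=\begin{pmatrix}W&0\\F&I_\HE\end{pmatrix},\qquad\text{so that}\qquad
A\Theta=\begin{pmatrix}W-1\\F\end{pmatrix}.
\]
By \eqref{multiplier}, $\Theta$ is a contractive multiplier from $\HH_s$ to
$\HH_s\oplus\HH_k(\HE)$ if and only if
\[
K(z,w)=\begin{pmatrix}s_w(z)&0\\0&k_w(z)I_\HE\end{pmatrix}
-s_w(z)\Theta(z)\Theta(w)^*\gg0.
\]
Each $A(z)$ is invertible on $\CC\oplus\HE$, so this is equivalent to
positivity of the kernel $A(z)K(z,w)A(w)^*$. Writing $s$ and $k$ for $s_w(z)$
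and $k_w(z)$, that kernel is
\begin{align*}
&\begin{pmatrix}
sW(z)\overline{W(w)}&sW(z)F(w)^*\\
sF(z)\overline{W(w)}&sF(z)F(w)^*+kI_\HE
\end{pmatrix}\\
&\qquad\qquad
-s\begin{pmatrix}W(z)-1\\F(z)\end{pmatrix}
\begin{pmatrix}\overline{W(w)}-1&F(w)^*\end{pmatrix}\\
&\qquad=\begin{pmatrix}
s\bigl(W(z)+\overline{W(w)}-1\bigr)&sF(w)^*\\
sF(z)&kI_\HE
\end{pmatrix}.
\end{align*}
Now apply Lemma \ref{schur} with $f_w=s_wF$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Norms and inner products without subscripts are those of $\HH_k(\HE)$ or
$\HH_k(\ell^2(\HE))$.

\begin{proof}[Proof of {\rm(b)} $\Rightarrow$ {\rm(a)}]
Put $W=1/(1-\psi)$. Then $(\psi,\Phi)=(1-1/W,\,F/W)$, so Proposition
\ref{criterion} gives $F=s_{z_0}F\in\HH_k(\HE)$ and $L\gg0$. Since $s_{z_0}=1$
and $W(z_0)=1$,
\begin{equation}\label{base}
L(z,z_0)=W(z)-\langle F,s_zF\rangle.
\end{equation}
In particular, $1-\|F\|^2=L(z_0,z_0)\ge0$.
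\end{proof}

\begin{proof}[Proof of {\rm(a)} $\Rightarrow$ {\rm(b)}]
By Lemma \ref{row} each $s_wF$ lies in $\HH_k(\HE)$, so we may define
\begin{equation}\label{W}
W(z)=1+\langle F,(s_z-1)F\rangle,\qquad
\xi_w=\bigl(\overline{u_n(w)}\,s_wF\bigr)_n.
\end{equation}
From \eqref{cnp} we have
\[
T\xi_w=(s_w-1)F,\qquad
\langle\xi_w,\xi_z\rangle=\Bigl(1-\frac1{s_w(z)}\Bigr)\langle s_wF,s_zF\rangle.
\]
Expanding $s_wF=F+T\xi_w$ gives
\[
\langle s_wF,s_zF\rangle
=\|F\|^2+W(z)+\overline{W(w)}-2+\langle T\xi_w,T\xi_z\rangle,
\]
and hence
\begin{equation}\label{identity}
\begin{aligned}
\frac{L(z,w)}{s_w(z)}
&=W(z)+\overline{W(w)}-1-\langle s_wF,s_zF\rangle+\langle\xi_w,\xi_z\rangle\\
&=1-\|F\|^2+\langle(I-T^*T)\xi_w,\xi_z\rangle.
\end{aligned}
\end{equation}
This kernel is positive definite because $\|F\|\le1$ and $\|T\|\le1$. By the
Schur product theorem, $L\gg0$. From $L(z,z)\ge0$ we get $\Re W\ge\frac12$, so
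$W$ has no zeros. By Proposition \ref{criterion}, $\psi=1-1/W$ and $\Phi=F/W$
form a contractive column. Clearly $F=\Phi/(1-\psi)$, and $\psi(z_0)=0$ because
$W(z_0)=1$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The first assertion is part of Lemma \ref{row}. Let $\|F\|=1$. A pair
satisfying (b) exists by (i). Take any such pair and put $W=1/(1-\psi)$. As
shown above, $L\gg0$ and $L(z_0,z_0)=1-\|F\|^2=0$, whence
\[
|L(z,z_0)|^2\le L(z,z)L(z_0,z_0)=0.
\]
By \eqref{base}, $W=(V_F+1)/2$. This determines the pair and gives
\eqref{formula}. Finally, $L(z,z)\ge0$ yields $\Re V_F=2\Re W-1\ge0$.
\end{proof}

The form \eqref{cnp} of $s$ and the condition $k/s\gg0$ were used only in Lemma
\ref{row} and for existence. The implication (b) $\Rightarrow$ (a), and the
fact that a unit vector has at most one factorization, hold for any two kernels
$s,k\gg0$ with $s_{z_0}=1$.

\section{Examples and applications}

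We keep the hypotheses of Theorem \ref{main}, and $\xi_w$ is as in \eqref{W}.

\subsection{Examples}
By Proposition \ref{criterion}, the factorizations (b) of a given
$F\in\HH_k(\HE)$ correspond bijectively to the functions $W$ with $W(z_0)=1$
and $L\gg0$. Suppose that $\|F\|<1$, let $\theta$ be a contractive multiplier
of $\HH_s$ with $\theta(z_0)=0$, and add $(1-\|F\|^2)\theta/(1-\theta)$ to the
function $W$ in \eqref{W}. By \eqref{identity}, the kernel $L$ becomes
\[
(1-\|F\|^2)\,
\frac{s_w(z)\bigl(1-\theta(z)\overline{\theta(w)}\bigr)}
{(1-\theta(z))(1-\overline{\theta(w)})}
+s_w(z)\langle(I-T^*T)\xi_w,\xi_z\rangle,
\]
which is again positive definite. Thus every $\theta$ gives a factorization of
$F$, and different $\theta$ give different ones. Those constructed in
\cite[Section 3.3]{AHMR} correspond to $\theta=1-1/s_\lambda$,
$\lambda\in\Omega$.

\subsection{Functions of arbitrary norm}
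The multiplier criteria in \cite[Section 4.4]{AHMR} rest on a version of the
factorization with a parameter, \cite[Proposition 3.5]{AHMR}. It too follows
directly from the criterion.

\begin{corollary}
Let $F\in\HH_k(\HE)$ and $V_F(z)=2\langle F,s_zF\rangle-\|F\|^2$. Then
$\Re V_F\ge0$, and whenever $\Re a>0$ the pair
\[
\Bigl(\frac{V_F-a}{V_F+\overline a},\
\frac{2\sqrt{\Re a}}{V_F+\overline a}\,F\Bigr)
\]
is a contractive column.
\end{corollary}

\begin{proof}
Identity \eqref{identity} holds whatever the norm of $F$. The function $W$ in
\eqref{W} equals $1+(V_F-\|F\|^2)/2$, so the identity reads
\begin{equation}\label{general}
\frac{V_F(z)+\overline{V_F(w)}}2-\frac{\langle s_wF,s_zF\rangle}{s_w(z)}
=\langle(I-T^*T)\xi_w,\xi_z\rangle\gg0.
\end{equation}
Taking $w=z$ gives $\Re V_F\ge0$. Apply Proposition \ref{criterion} with
$F/\sqrt{\Re a}$ in place of $F$ and $(V_F+\overline a)/(2\Re a)$ in place of
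$W$. The corresponding kernel $L$ is $s_w(z)/\Re a$ times the kernel in
\eqref{general}, and is therefore positive definite.
\end{proof}

\end{document}
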